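\documentclass[envcountsame,envcountsect,runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\C}{\ensuremath{\mathcal C}}
\newcommand{\TM}{\ensuremath{\mathcal M}}
\newcommand{\K}[1]{\ensuremath{\mathsf K(#1)}}
\newcommand{\sat}[1]{\ensuremath{#1\text{-}\mathsf{SAT}}}
\newcommand{\subf}[1]{\mathsf{sf}(#1)}
\newcommand{\md}[1]{\mathsf{md}(#1)}
\newcommand{\walk}[3]{#1\overset{#2}{\longrightarrow}#3}
\newcommand{\lay}[1]{\ensuremath{\hat\lambda_{#1}}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\irr}{\mathit{irr}}
\newcommand{\two}{\mathit{two}}
\newcommand{\step}{\mathit{step}}
\newcommand{\init}{\mathit{init}}

\title{On the Scope of the Dichotomy for Elementary Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

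\begin{abstract}
Hemaspaandra and Schnoor showed that a modal logic whose frames are defined by a
universal Horn formula either has polynomial-size models or is \PSPACE-hard. We prove
this dichotomy for every class of frames that is closed under subframes and direct
squares, whether or not it is definable. One family of clauses separates the two
cases. For infinite Horn theories, and for Horn formulas with auxiliary relations, we
add a matching \PSPACE\ upper bound. We also show where the dichotomy ends: Unless
$\NP=\PSPACE$, some universal formula defines a logic whose satisfiability problem is in
\PSPACE, but is neither in \NP\ nor \PSPACE-hard. The same happens for a Horn formula
with two modalities.
\end{abstract}

\section{Introduction}

Modal logic is a standard language for reasoning about knowledge, time, and the behavior
of programs. Its formulas are evaluated in directed graphs, called frames, and each
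application comes with its own assumptions on these graphs. The assumptions determine how
hard the satisfiability problem is. Ladner~\cite{lad77} showed that it is
\PSPACE-complete over arbitrary frames and over preorders, but \NP-complete over
equivalence relations. Many later results found the same two complexities. For example,
Halpern and R\^ego~\cite{hr07} proved that the axiom for Euclidean frames always leads
to \NP.

Hemaspaandra and Schnoor~\cite{hs08} gave a general explanation. If the frames are
defined by a universal Horn formula over the edge relation, then either the logic has the
polynomial-size model property and its satisfiability problem is in \NP, or this problem
is \PSPACE-hard. Michaliszyn and Otop~\cite{mo12} completed the classification by a
\PSPACE\ upper bound, and allowed equality in the Horn formula. Finite satisfiability for
these logics is treated in~\cite{mk12,mok15}.

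Outside of this class, research has concentrated on decidability. Universal formulas can
define undecidable logics~\cite{hs11}, and so can Horn formulas with two
modalities~\cite{mok15}. Universal formulas that imply transitivity define decidable
logics~\cite{mo13}, and Michaliszyn~\cite{mic26} recently proved that no algorithm tells
the decidable cases from the undecidable ones. These results do not say whether the gap
between \NP\ and \PSPACE\ survives. Extending the classification beyond Horn formulas was
posed as a major open problem in~\cite{hs08}.

We therefore ask which properties of a class of frames are responsible for the gap.

Our results are as follows. First, two closure properties suffice: The dichotomy between
polynomial-size models and \PSPACE-hardness holds for \emph{every} class that contains
the subframes and the square $F\times F$ of each of its frames $F$
(Theorem~\ref{thm:main}). This covers infinite Horn theories, Horn formulas with auxiliary
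relations of any arity, arbitrary unions of such classes, and classes that are not
elementary at all. There are continuum many such logics, while the classifications
in~\cite{hs08,mo12} concern countably many. Our proof does not use those classifications,
and it replaces the algorithm of~\cite{hs08} by a single criterion. Second, every hard
logic defined by a Horn theory is already defined by a finite Horn formula, and is
therefore \PSPACE-complete (Theorem~\ref{thm:upper}). Third, we answer the open problem
in the negative: The dichotomy between \NP\ and \PSPACE-hardness holds for all universal
formulas if and only if $\NP=\PSPACE$, and the same is true for Horn formulas with two
modalities (Theorem~\ref{thm:limit}). To our knowledge, these are the first elementary
modal logics of intermediate complexity.

Several tools come from earlier work. Our criterion is a special case of a clause studied
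in~\cite{hs08}, where frames are also decomposed into layers. Closing a tree under Horn
clauses is a technique of~\cite{hs08,mo12}, and we use the upper bound of~\cite{mo12} as
a black box. The hardness formula is Ladner's~\cite{lad77}, relativized to a subframe as
in~\cite{sha21}. In the counterexample, edges from reflexive worlds into irreflexive
chains store a grid, and equality is removed by identifying worlds with the same
neighbors. Both devices appear in~\cite{mic26}; see also~\cite{hs11} for the second. The
last step is a delayed diagonalization in the style of~\cite{lad75,sch82}.

Section~\ref{sect:prelim} fixes notation, and Section~\ref{sect:models} provides the
lemma that we use to build models. Section~\ref{sect:squares} contains the dichotomy: We
state the criterion in Section~\ref{sect:defs}, treat its two sides in
Sections~\ref{sect:np} and~\ref{sect:hard}, and combine them in Section~\ref{sect:main}.
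Sections~\ref{sect:upper} and~\ref{sect:appl} give the \PSPACE\ upper bound and
applications. Section~\ref{sect:limits} constructs the logics of intermediate complexity,
and Section~\ref{sect:concl} lists open questions.

\section{Preliminaries}\label{sect:prelim}

\subsection{Basic concepts and notation}

A \emph{frame} is a nonempty, possibly infinite, directed graph $F=(W,R)$, whose vertices
are called worlds. A \emph{model} $M$ adds a propositional assignment to each world. The
formula $\Diamond\phi$ holds at a world if $\phi$ holds at one of its successors, and
$\Box$ abbreviates $\neg\Diamond\neg$. We write $\subf\phi$ for the set of subformulas of
$\phi$ and $\md\phi$ for its modal depth, so $\md\phi<|\subf\phi|$. As in~\cite{hs08},
first-order formulas carry a hat.

We write $\walk uiv$ if there is a walk of exactly $i$ edges from $u$ to $v$. A world is
\emph{$c$-deep} if a walk of length $c$ ends in it, and \emph{$c$-tall} if such a walk
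starts in it. \emph{Trees} are rooted, with edges from parents to children. The root is
on level $0$, and the \emph{height} of a node is the length of a longest walk starting in
it. \emph{Subframes} are induced subgraphs. In the \emph{product} $F\times G$, there is
an edge from $(u,u')$ to $(v,v')$ if $(u,v)$ is an edge of $F$ and $(u',v')$ is an edge
of $G$. The \emph{square} of $F$ is $F\times F$.

All classes of frames are closed under isomorphism. For such a class \C, the problem
$\sat\C$ asks whether a given modal formula holds at some world of some model whose frame
is in \C. If \C\ is defined by $\hat\varphi$, we write $\sat{\K{\hat\varphi}}$. The class
has the \emph{polynomial-size model property} if every satisfiable formula $\phi$ has
such a model with $|\phi|^{O(1)}$ worlds. Hardness refers to polynomial-time many-one
reductions. For nonempty \C, the problem $\sat\C$ is \NP-hard. Guessing a model gives the
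following.

\begin{proposition}\label{prop:np}
If \C\ has the polynomial-size model property and its finite members can be recognized in
\NP, then $\sat\C\in\NP$.
\end{proposition}

\subsection{Horn classes}

A \emph{Horn clause} is a universally quantified implication. Its premise is a finite
conjunction of relational atoms, and its conclusion is a relational atom, an equality, or
$\false$. A \emph{Horn theory} is any set of Horn clauses, and a \emph{Horn formula} is a
finite one. Besides $R$, the clauses may contain \emph{auxiliary} relation symbols, which
the modal language cannot access. A theory defines the class of frames that can be
expanded to one of its models. We call these classes \emph{Horn classes}. The following
is classical, see~\cite{hod93}.

\begin{proposition}\label{prop:horn}
A Horn class is closed under subframes and products. It contains every frame that
satisfies all Horn clauses over $R$ and $=$ that are valid in the class.
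\end{proposition}

\begin{proof}
Horn clauses are preserved under substructures and products. For the second claim, start
with such a frame $F$ and empty auxiliary relations, and apply the clauses of the theory
exhaustively. Each derivation is finite. Hence a derived $R$-edge, equality, or
contradiction is the conclusion of a valid clause over $R$ and $=$ whose premise holds in
$F$. So the process only fills the auxiliary relations, and it ends in a model of the
theory.\qed
\end{proof}

We use one result of the existing classification.

\begin{theorem}[\cite{mo12,mok15}]\label{thm:mo}
If $\hat\varphi$ is a Horn formula whose only relation symbol is $R$, then
$\sat{\K{\hat\varphi}}\in\PSPACE$.
\end{theorem}

\section{About Modal Models}\label{sect:models}

We obtain new models by pulling assignments back along homomorphisms, i.e., along maps
that preserve edges. Let $M,r\models\phi$, and let $h$ be a homomorphism from a frame $G$
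to the frame of $M$. Give each world $v$ of $G$ the assignment of $h(v)$. We call $v$
\emph{saturated} if for each $\Diamond\psi\in\subf\phi$ that is true at $h(v)$, some
successor $v'$ of $v$ satisfies $M,h(v')\models\psi$. The following lemma is standard
(compare~\cite{brv01,hs08}). It also holds, with the same proof, for several modalities.

\begin{lemma}\label{lem:pull}
Let $h(w)=r$, and let every world at distance less than $\md\phi$ from $w$ be saturated.
Then $\phi$ holds at $w$.
\end{lemma}

\begin{proof}
We show by induction on $\psi\in\subf\phi$ that $v$ and $h(v)$ agree on $\psi$ whenever
the distance from $w$ to $v$ is at most $\md\phi-\md\psi$. Only diamonds need an
argument. A witness for $v$ is mapped to a witness for $h(v)$, since $h$ is a
homomorphism. If $h(v)$ has a witness, then so does $v$, since it is saturated.\qed
\end{proof}

\section{Classes Closed Under Subframes and Squares}\label{sect:squares}

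\subsection{Definitions}\label{sect:defs}

The complexity of a class depends on whether a world must see the children of its
siblings, at least far from the top and the bottom of the frame.

\begin{definition}
For $c\in\mathbb N$, the Horn clause \lay c says: If $w$ is $c$-deep, $x$ and $y$ are
$c$-tall, and $wRx\wedge wRz\wedge zRy$ holds, then $xRy$. A class is \emph{layered} if
there is some $c$ such that all of its frames satisfy \lay c.
\end{definition}

In the notation of~\cite{hs08}, \lay c is
$\hat\varphi^{1\rightarrow2}_{w\ge c,x\ge c+1,y\ge c+2}$. Euclidean frames, functional
frames, and frames of bounded depth form layered classes. Reflexive, symmetric, and
transitive frames do not.

\subsection{\NP\ upper complexity bounds}\label{sect:np}

In a layered class, many worlds have essentially the same successors and can share their
witnesses. If there are too many different sets of successors, then the frame contains a
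long line, and we use the square to cut off the model.

\begin{theorem}\label{thm:small}
Let \C\ be closed under subframes and squares, and let all of its frames satisfy \lay c.
Then every \C-satisfiable formula $\phi$ has a \C-model with at most $(n+1)^{2c+2}$
worlds, where $n=|\subf\phi|$.
\end{theorem}

\begin{proof}
Let $M,r\models\phi$, where the frame $F$ of $M$ is in \C. In this proof, \emph{deep} and
\emph{tall} mean $c$-deep and $c$-tall. Successors of deep worlds are deep, and
predecessors of tall worlds are tall. For a deep world $g$, its \emph{layers} are the
sets
\[L_i(g)=\{v\mid \walk giv\text{ and }v\text{ is tall}\}.\]

\smallskip\noindent\emph{Fact 1. If $x\in L_i(g)$, then $L_{i+1}(g)$ is the set of tall
successors of $x$.}

We must show $xRy$ for all $y\in L_{i+1}(g)$. This is clear for $i=0$. For $i>0$, let
$w\in L_{i-1}(g)$ be a predecessor of $x$, and let $z\in L_i(g)$ be a predecessor of $y$.
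By induction $wRz$ holds, and \lay c gives $xRy$.

\smallskip\noindent\emph{Fact 2. We can assume that each deep world has at most $n+2$
distinct nonempty layers.}

Suppose that $g$ has more, and write $L_i$ for $L_i(g)$. Since $L_i$ determines
$L_{i+1}$, the sets $L_0,\dots,L_{n+2}$ are nonempty and distinct. By Fact~1,
$L_i\cap L_j\neq\emptyset$ implies $L_{i+1}=L_{j+1}$, so $L_0,\dots,L_{n+1}$ are
disjoint. Pick $x_i\in L_i$ for $i\le n$. Then $x_iRx_j$ holds if and only if
$x_j\in L_{i+1}$, that is, if and only if $j=i+1$. So these worlds induce a line $P$ of
length $n$. The frame $F\times P$ is a subframe of $F\times F$ and thus belongs to \C.
Lemma~\ref{lem:pull}, applied to the projection onto $F$, shows that $\phi$ is satisfied
at $(r,x_0)$. This frame has no walk of length $n+1$, so we can use it in place of $F$.

\smallskip
For each world $v$ and each $\Diamond\psi\in\subf\phi$ true at $v$, fix a successor
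satisfying $\psi$. If there is a tall one, choose a tall one, and let the choice depend
only on $\psi$ and on the set of tall successors of $v$. Restrict $M$ to the ends of the
walks $r=v_0,v_1,\dots,v_i$ that follow chosen witnesses. The resulting frame is in \C,
and $\phi$ holds at $r$ by Lemma~\ref{lem:pull}.

It remains to count. The walks with $i\le c$ have at most $(n+1)^c$ ends. If $i>c$ and
$v_i$ is tall, then $g=v_c$ is deep and $v_{i-1}\in L_{i-1-c}(g)$. By Fact~1, $v_i$ is
determined by the set $L_{i-c}(g)$ and a subformula. By Fact~2, this leaves at most
$n(n+2)$ possibilities for each $g$. So far we have counted at most
$(n+1)^c(1+n(n+2))=(n+1)^{c+2}$ worlds. After a world that is not tall, a walk has fewer
than $c$ further steps. Hence every remaining world is at most $c$ witness steps away
from a counted one, and the bound follows.\qed
\end{proof}

\subsection{\PSPACE-hardness}\label{sect:hard}

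A violation of \lay c is one missing edge. In a power of the frame, we can use it in a
different place in each coordinate. Closure under subframes is not needed here.

\begin{lemma}\label{lem:tree}
Let \C\ be closed under squares and not layered. For every finite tree $T$, there is an
injective homomorphism $f$ from $T$ to a frame in \C\ such that for $u$ on level $j$ and
$v$ on level $j+1$, the edge $f(u)Rf(v)$ exists only if $v$ is a child of $u$.
\end{lemma}

\begin{proof}
By enlarging $T$, we can assume that it has height $d\ge1$ and that every node except the
root has a sibling. Let $F\in\C$ violate \lay d. Then $F$ contains walks
\[w_d,\dots,w_1,w_0,x_0,x_1,\dots,x_d\qquad\text{and}\qquad
  w_d,\dots,w_1,w_0,z_0,z_1,\dots,z_d\]
such that $x_0Rz_1$ fails. In particular, $x_0\neq z_0$. For a node $u$ on level $j\ge1$,
we define a homomorphism $f_u\colon T\to F$. For $t$ on level $i$, let
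\[f_u(t)=\begin{cases}
w_{j-1-i}&\text{if }i<j,\\
x_{i-j}&\text{if $t$ is $u$ or a descendant of $u$},\\
z_{i-j}&\text{otherwise.}
\end{cases}\]
Let $f$ have the maps $f_u$ as its coordinates. After repeating coordinates, their number
is a power of two, and so $f$ is a homomorphism into a frame of \C.

Let $u$ be on level $j$, and let $v$ be a node on level $j+1$ that is not a child of $u$.
Then $j\ge1$, and $f_u$ maps $(u,v)$ to the non-edge $(x_0,z_1)$.

For injectivity, let $t\neq u$, where the level of $t$ is at most that of $u$. If the
levels are equal, then $f_u(t)=z_0\neq x_0=f_u(u)$. Otherwise, let $u'$ be a sibling of
$u$. The maps $f_u$ and $f_{u'}$ agree on $t$ and disagree on $u$, so one of them
separates $t$ from $u$.\qed
\end{proof}

\begin{theorem}\label{thm:hard}
Let \C\ be closed under squares and not layered. Then $\sat\C$ is \PSPACE-hard, and \C\
does not have the polynomial-size model property.
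\end{theorem}

\begin{proof}
Write $\Diamond_i\psi$ for $\Diamond(q_i\wedge\psi)$ and $\Box_i\psi$ for
$\Box(q_i\to\psi)$. Let $\beta_d$ be the conjunction, over all $i<d$, of
\[\Box_1\cdots\Box_i\Big(\Diamond_{i+1}p_{i+1}\wedge\Diamond_{i+1}\neg p_{i+1}\wedge
\bigwedge_{k\le i}\big((p_k\to\Box_{i+1}p_k)\wedge(\neg p_k\to\Box_{i+1}\neg p_k)\big)\Big).\]
Apply Lemma~\ref{lem:tree} to the tree of binary strings of length at most $d$. Make
$q_i$ true exactly on the image of level $i$, and make $p_k$ true at $f(u)$ if the $k$-th
bit of $u$ is $1$. Then $\beta_d$ holds at the image of the root, so it is
\C-satisfiable. Each of its models realizes all assignments to $p_1,\dots,p_d$ and thus
has at least $2^d$ worlds.

Given a quantified Boolean formula $\chi=Q_1p_1\dots Q_dp_d\,\theta$, let
$O_i=\Diamond_i$ if $Q_i=\exists$, and $O_i=\Box_i$ otherwise. Suppose that $\beta_d$
holds at $w$, and that $v$ is reached from $w$ by $i$ steps into worlds satisfying
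$q_1,\dots,q_i$, in this order. By downward induction on $i$, the formula
$O_{i+1}\cdots O_d\,\theta$ holds at $v$ if and only if
$Q_{i+1}p_{i+1}\dots Q_dp_d\,\theta$ is true for the values of $p_1,\dots,p_i$ at $v$.
Hence $\beta_d\wedge O_1\cdots O_d\,\theta$ is \C-satisfiable if and only if $\chi$ is
true.\qed
\end{proof}

\subsection{The Main Result: A Dichotomy Without Definability}\label{sect:main}

Theorems~\ref{thm:small} and~\ref{thm:hard} and Proposition~\ref{prop:np} together give
the classification.

\begin{theorem}\label{thm:main}
Let \C\ be any class of frames that is closed under subframes and squares.
\begin{enumerate}
\item If \C\ is layered, then it has the polynomial-size model property. If in addition
its finite members can be recognized in \NP, then $\sat\C\in\NP$.
\item If \C\ is not layered, then $\sat\C$ is \PSPACE-hard, and \C\ does not have the
polynomial-size model property.
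\end{enumerate}
\end{theorem}

The dichotomy of~\cite{hs08} is the case in which \C\ is defined by a Horn formula
without equality and auxiliary relations. There the two criteria agree, since both
characterize the polynomial-size model property.

\subsection{\PSPACE\ upper complexity bounds}\label{sect:upper}

We now show that for Horn classes the lower bound is tight, even if the defining theory
is not recursive. The reason is that only finitely many of its consequences matter.

A \emph{tree clause} is a Horn clause whose variables are the nodes of a finite tree $T$
and whose premise lists the edges of $T$. If its conclusion is $xRy$, it has \emph{type}
$(k,l)$, where $k$ and $l$ are the distances from the lowest common ancestor of $x$ and
$y$ to $x$ and to $y$.

Consider a homomorphism into a frame that is defined on a subtree of $T$ containing the
root. It extends to $T$ if it maps each node of height $h$ in $T$ to an $h$-tall world,
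because the remaining branches can be mapped onto walks level by level. In particular, if
a frame satisfies a tree clause of type $(k,l)$ whose tree has height at most $c$, then
\begin{equation}\label{eq:margin}
\text{$xRy$ holds whenever $\walk wkx$, $\walk wly$, $w$ is $c$-deep, and $x,y$ are $c$-tall.}
\end{equation}

For the rest of this subsection, let \C\ be a Horn class that is not layered.

\begin{lemma}\label{lem:types}
The conclusion of a tree clause that is valid in \C\ is either a trivial equality $x=x$,
or an edge of type $(1,0)$ or $(0,l)$ for some $l\ge0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tree} excludes $\false$ and equalities between distinct nodes. Suppose
that a valid clause has type $(k,l)$ with $k\ge1$ and $a:=k+l-1\ge1$, and let $c$ be the
height of its tree. We derive \lay{c+a}, a contradiction. The calculation is taken
from~\cite{hs08}. Let $w,x,z,y$ satisfy the premise of \lay{c+a} in a frame of \C. Going
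back $a-1$ steps from $w$, we find walks $x_0,\dots,x_a=x$ and $y_0,\dots,y_{a+1}=y$ with
$x_0=y_0$, all of whose worlds are $c$-deep and $c$-tall. By~\eqref{eq:margin} we have
$y_kRx_l$. Hence $\walk{y_k}kx$ and $\walk{y_k}ly$, and~\eqref{eq:margin} gives
$xRy$.\qed
\end{proof}

Let $V$ be the set of tree clauses valid in \C\ whose conclusion is an edge that does not
already occur in the premise.

\begin{lemma}\label{lem:basis}
Some finite subset of $V$ implies all clauses in $V$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $\hat\gamma_0,\hat\gamma_1,\dots$ in $V$ in which no clause
follows from the earlier ones. If $V$ has a clause of type $(0,l)$ with $l\ge2$, we let
$\hat\gamma_0$ be such a clause. Let $c$ be the height of the tree of $\hat\gamma_0$. We
will find $0<i<j$ such that $\hat\gamma_0\wedge\hat\gamma_i$ implies $\hat\gamma_j$.

By Lemma~\ref{lem:types}, both ends of the conclusion of $\hat\gamma_i$ lie on one branch
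of its tree $T_i$. Let them be on levels $a_i\le s_i$, and put $b_i=s_i-a_i$. The
\emph{spine} of $T_i$ is the path from the root to the lower end. After passing to a
subsequence of $\hat\gamma_1,\hat\gamma_2,\dots$, either all of its clauses have type
$(1,0)$ or none has.

Take a frame satisfying $\hat\gamma_0\wedge\hat\gamma_i$ and a homomorphism from $T_j$
into it, and let $u_0,\dots,u_{s_j}$ be the image of the spine. The world $u_t$ is
$t$-deep and $(s_j-t)$-tall. To derive the conclusion of $\hat\gamma_j$ from
$\hat\gamma_i$, it suffices to find a walk $u'_0,\dots,u'_{s_i}$ with $u'_{a_i}=u_{a_j}$
and $u'_{s_i}=u_{s_j}$, in which each world is as tall as the corresponding spine node of
$T_i$. If $\hat\gamma_0$ has type $(0,d+1)$ with $d\ge1$, then repeated use
of~\eqref{eq:margin} gives
\begin{equation}\label{eq:jump}
u_tRu_{t'}\quad\text{whenever }c\le t<t'\le s_j-c\text{ and }t'-t\equiv1\pmod d.
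\end{equation}

We use Dickson's lemma: Every sequence in $\mathbb N^m$ has an infinite subsequence that
is nondecreasing in each coordinate. In each case below, $i$ is the first index of the
chosen subsequence, $H$ is the height of $T_i$, and $j$ is a sufficiently late index of
it. One of the cases applies to some infinite subsequence.

\smallskip\noindent\emph{Case 1: The values $s$ and $a$ are constant.} Make the heights
of all spine nodes nondecreasing. Then $u_0,\dots,u_{s_j}$ is the required walk.

\smallskip\noindent\emph{Case 2: The value $b$ is constant, and $a>c$ is strictly
increasing.} Make the heights of the last $b+c+1$ spine nodes nondecreasing. Our walk
ends with $u_{a_j-c},\dots,u_{s_j}$. In front of these we need $m=a_i-c\le H$ further
worlds, and it is enough that they are $H$-tall.

If $\hat\gamma_0$ has type $(0,0)$ or $(1,0)$, take $u_{a_j-c-m},\dots,u_{a_j-c-1}$.
By~\eqref{eq:margin}, each of these lies on a cycle of length $1$ or $2$, so it is
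$H$-tall. If $\hat\gamma_0$ has type $(0,d+1)$ with $d\ge1$, choose $t$ with
$c+H\le t<c+H+d$ and $t\equiv a_j-c-1\pmod d$, and take $u_{t-m+1},\dots,u_t$. These
worlds are $H$-tall because $j$ is large, and $u_tRu_{a_j-c}$ holds by~\eqref{eq:jump}.

\smallskip\noindent\emph{Case 3: The value $b>2c+1$ is strictly increasing.} By its
choice, $\hat\gamma_0$ has type $(0,d+1)$ with $d\ge1$. Make $b$ constant modulo $d$, and
make $a$ and the heights of the last $c+1$ spine nodes nondecreasing. Put
$t=a_j+b_i-c-1\ge c$ and consider
\[u_{a_j-a_i},\dots,u_t,\;u_{s_j-c},\dots,u_{s_j}.\]
This is a walk by~\eqref{eq:jump}, since $s_j-c-t=b_j-b_i+1$. It has length $s_i$, and
$u_{a_j}$ is at position $a_i$. The worlds up to $u_t$ are $(b_j-b_i)$-tall, hence
$H$-tall.\qed
\end{proof}

\begin{theorem}\label{thm:upper}
Let \C\ be a Horn class that is not layered. Then there is a Horn formula $\hat\delta$
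without equality and auxiliary relations such that $\sat\C=\sat{\K{\hat\delta}}$. In
particular, $\sat\C$ is \PSPACE-complete.
\end{theorem}

\begin{proof}
Let $\hat\delta$ be the finite set from Lemma~\ref{lem:basis}. All frames in \C\ satisfy
it. Conversely, let $M,r\models\phi$, where the frame of $M$ satisfies $\hat\delta$ and
hence $V$. Let $T$ be the tree of walks that start in $r$, and let $h$ map each walk to
its last world. Obtain $T^+$ by adding to $T$ the conclusion of every clause in $V$ whose
tree is a finite subtree of $T$. Then $h$ is a homomorphism on $T^+$, and all worlds are
saturated. By Lemma~\ref{lem:pull}, $\phi$ is satisfied in a model on $T^+$.

To see that $T^+\in\C$, take a Horn clause over $R$ and $=$ that is valid in \C, and an
assignment into $T^+$ that satisfies its premise. Choose a finite subtree $T'$ of $T$
that contains the assigned nodes and the subtrees responsible for the edges used in the
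premise. Every homomorphism from $T'$ to a frame in \C\ preserves these edges, and
therefore satisfies the conclusion. So $T'$ and this conclusion form a valid tree clause.
By Lemma~\ref{lem:types}, the conclusion is a trivial equality or an edge, and in the
latter case it belongs to $T^+$. Proposition~\ref{prop:horn} now gives $T^+\in\C$. The
last claim follows from Theorems~\ref{thm:mo} and~\ref{thm:hard}.\qed
\end{proof}

\subsection{Applications}\label{sect:appl}

Auxiliary relations let Horn formulas express arbitrary Datalog constraints on frames.
These need not be first-order definable: Acyclicity, for example, says that $R$ is
contained in some transitive and irreflexive relation.

\begin{corollary}
Let \C\ be a nonempty class defined by a Horn formula with equality and any auxiliary
relations. Then $\sat\C$ is \NP-complete if \C\ is layered, and \PSPACE-complete
otherwise.
\end{corollary}

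\begin{proof}
Finite members of \C\ can be recognized by guessing the auxiliary relations. Apply
Theorems~\ref{thm:main} and~\ref{thm:upper}.\qed
\end{proof}

The hypothesis of Theorem~\ref{thm:main} is preserved under arbitrary unions and
intersections of classes. It is also preserved if we keep only the finite frames, or only
the frames without infinite walks. Horn sentences with an arbitrary quantifier prefix are
preserved under products~\cite{hod93}, so Theorem~\ref{thm:hard} applies to them.

\begin{corollary}
If a first-order Horn sentence $\hat\varphi$, with any quantifier prefix, implies none of
the clauses \lay c, then $\sat{\K{\hat\varphi}}$ is \PSPACE-hard.
\end{corollary}

Finally, we show that our classification covers logics that no finite formula defines,
and that the extra hypotheses in our two upper bounds cannot be dropped.

\begin{proposition}
Layered Horn classes define continuum many different logics, and some of these are
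undecidable. There also is an undecidable logic defined by a class that is closed under
subframes and squares and is not layered.
\end{proposition}

\begin{proof}
For $n\ge1$, let $\hat\kappa_n$ say: If $r$ is $(n+3)$-tall, $\walk rnw$, and
$wRx\wedge wRz\wedge zRy$ holds, then $xRy$. For a set $X$ of positive integers, let
$\C_X$ be defined by \lay1 and all $\hat\kappa_n$ with $n\in X$. We claim that
\[\phi_n=\Diamond^{n+3}\top\wedge\Diamond^n(\Diamond\Box\bot\wedge\Diamond\Diamond\top)\]
is $\C_X$-satisfiable if and only if $n\notin X$.

If $n\in X$, then $\hat\kappa_n$ gives a successor to the world that should satisfy
$\Box\bot$. Otherwise, take a root with two separate branches, one of length $n+3$ and
one of length $n$. Call the end of the second branch $w$, and add edges $wRx$, $wRz$,
$zRy$ to three new nodes. The root satisfies $\phi_n$. Only these four nodes could
violate one of our clauses. But $x$ is not $1$-tall, for $m<n$ the $m$-th ancestor of $w$
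has height $m+2$, and for $m>n$ there is no such ancestor. So the tree is in $\C_X$.

For the last statement, let $X$ be undecidable and add all reflexive frames to $\C_X$.
None of them satisfies any $\phi_n$.\qed
\end{proof}

\section{Limits of the Dichotomy}\label{sect:limits}

We now construct logics between the two sides of the dichotomy. The frame condition runs
a fixed Turing machine, using one path of the frame as its tape and another as its time
axis. A modal formula can only request a tape of polynomial length. It controls the time
axis until the machine runs out of tape, and no longer. The speed at which the machine
consumes tape therefore determines the complexity of the logic.

\subsection{Definitions}

Let \TM\ be a deterministic Turing machine with one tape that is infinite to the right.
It starts on the blank tape, never halts, never leaves the tape, and eventually visits
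every cell. We write its configuration at time $t$ as a word $w_t(0)\dots w_t(e_t)$ over
an alphabet $\{1,\dots,\alpha\}$. The first letter is a marker $\#$, and the last is a
marker $\$$. In between are the cells visited so far, with the state attached to the
scanned cell. Thus $e_0=2$. Let
\[\tau(s)=\min\{t\mid e_t\ge s\}.\]

A \emph{rule} is a triple $(\omega,k,a)$, where $\omega$ is a word of length $2$ or $3$,
$k\in\{0,1,2\}$, and $a$ is a letter. It states that if $\omega$ occurs in $w_t$ starting
at position $i$, then $w_{t+1}(i+k)=a$. We use the usual rules. The marker $\#$ is kept
by rules reading $\#$ and the next letter. A cell is updated by a rule reading it and
both neighbors. The marker $\$$ is kept, or replaced by a new cell and a new marker, by
rules reading $\$$ and the previous letter. All these rules are correct, and they produce
every letter of $w_{t+1}$ from $w_t$. Moreover, a rule that does not read $\$$ reads the
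position to the right of the one that it writes.

We first use two relations $A$ and $B$, with modalities $\Diamond_A$ and $\Diamond_B$.
Let $\ell=2\alpha+1$. Let $\hat\pi$ be the conjunction of $x_iAx_{i+1}$ for
$0\le i<3\ell$, and let $[a]_j(y)$ abbreviate $x_{j\ell}By\wedge x_{j\ell+a}By$. The Horn
formula $\hat\theta$ consists of the following clauses, with~\eqref{c:start} for
$k=0,1,2$ and~\eqref{c:rule} for each rule $(\omega,k,a)$.
\begin{align}
xAy\wedge xAz&\implies y=z\label{c:afun}\\
xBy\wedge yBz\wedge yBz'&\implies z=z'\label{c:bfun}\\
xBy\wedge yBz\wedge zAv&\implies\false\label{c:noflag}\\
xBy\wedge yAz\wedge(zAv\vee zBv)&\implies\false\label{c:leaf}\\
\hat\pi\wedge x_0By\wedge yAv\wedge yBy'&\implies[w_0(k)]_k(y')\label{c:start}\\
\hat\pi\wedge\textstyle\bigwedge_{j<|\omega|}[\omega(j)]_j(y)\wedge yBy'
  &\implies[a]_k(y')\label{c:rule}
\end{align}
Each of the last three lines stands for two Horn clauses. We obtain a universal formula
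$\hat\psi$ over the single relation $R$ by substituting
\begin{equation}\label{eq:subst}
xAy\;:=\;xRy\wedge yRy\wedge x\neq y,\qquad xBy\;:=\;xRy\wedge\neg\,yRy.
\end{equation}

Since $A$ occurs only in premises, equality occurs only positively in $\hat\theta$ and
$\hat\psi$. Call two worlds \emph{twins}, written $x\approx y$, if they have the same
successors and the same predecessors in each relation. This is a universal condition.
Replacing $=$ by $\approx$ therefore gives a Horn formula $\hat\theta^\approx$ and a
universal formula $\hat\psi^\approx$, both without equality. By positivity, they follow
from $\hat\theta$ and $\hat\psi$, respectively. From now on, $\hat\xi$ is either
$\hat\theta^\approx$ or $\hat\psi^\approx$.

\subsection{Upper complexity bounds}

A \emph{comb} consists of an $A$-path $x_0,\dots,x_N$, its \emph{shaft}, and disjoint
finite or infinite $B$-paths $y_0,y_1,\dots$, its \emph{teeth}. Each tooth is attached by
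a single edge $x_iBy_0$. It may carry a \emph{flag}, which is a new $A$-successor of
$y_0$ without successors. We obtain a \emph{closed comb} by adding exactly the $B$-edges
forced by~\eqref{c:start} and~\eqref{c:rule}.

\begin{lemma}\label{lem:comb}
A closed comb satisfies $\hat\theta$. Every added edge leads from the shaft to a world
$y_j$ of a tooth with $1\le j\le\tau(N)+N$.
\end{lemma}

\begin{proof}
The premise $\hat\pi$ holds only on the shaft. So in every application
of~\eqref{c:start} or~\eqref{c:rule}, the worlds $y$ and $y'$ are consecutive on a tooth,
and the new edges lead from the shaft to $y'$. Such edges do not
affect~\eqref{c:afun}--\eqref{c:leaf}, which hold in the comb.

Consider a tooth attached at $x_i$. Since $y_0$ has only one $B$-predecessor,
\eqref{c:rule} does not apply with $y=y_0$. Without a flag, nothing is added at all. With
a flag, we claim that the shaft predecessors of $y_{t+1}$ are the worlds $x_{i+p\ell}$
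and $x_{i+p\ell+w_t(p)}$, where $p$ ranges over some set
$P_t\subseteq\{0,\dots,e_t\}$. For $t=0$ this follows from~\eqref{c:start}. If it holds
for $t$, then two predecessors belonging to different $p$ are at least
$\ell-\alpha>\alpha$ apart. Hence the premise of~\eqref{c:rule} only matches actual
occurrences of $\omega$ in $w_t$. As the rules are correct, the claim holds for $t+1$.

All elements of $P_t$ are smaller than $N$. So for $t\ge\tau(N)$, the position of $\$$ is
not in $P_t$, and $p\in P_{t+1}$ implies $p+1\in P_t$. Therefore $P_t$ is empty for
$t\ge\tau(N)+N$.\qed
\end{proof}

\begin{lemma}\label{lem:up}
There is a polynomial $p$, independent of \TM, such that every $\K{\hat\xi}$-satisfiable
formula with $n$ subformulas has a $\K{\hat\xi}$-model with at most
$p(n)\cdot\tau(p(n))$ worlds. Moreover, $\sat{\K{\hat\xi}}\in\PSPACE$.
\end{lemma}

\begin{proof}
\emph{Step 1: The formula $\hat\theta$.} Let $M,r\models\phi$, where the frame of $M$
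satisfies $\hat\theta$. We build a comb together with a homomorphism $h$ into $M$. The
shaft follows $A$-successors from $r$ for $n$ steps, or until there is none. For each
$x_i$ and each $\Diamond_B\psi\in\subf\phi$ true at $h(x_i)$, attach a tooth and map its
first world to a witness. The tooth follows $B$-successors for $\tau(n)+2n$ steps, or
until there is none. It gets a flag if $h(y_0)$ has an $A$-successor, and the flag is
mapped to that successor. Since $M$ satisfies~\eqref{c:start} and~\eqref{c:rule}, the map
$h$ is also a homomorphism on the closed comb.

By~\eqref{c:afun} and~\eqref{c:bfun}, the successors that we followed are unique.
By~\eqref{c:noflag}, $h(y_j)$ has no $A$-successor for $j\ge1$, and by~\eqref{c:leaf},
the images of flags have no successors. Hence all worlds are saturated, except possibly
$x_n$ and the worlds $y_{\tau(n)+2n}$. By Lemma~\ref{lem:comb}, these are at distance at
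least $n$ from $x_0$. So $\phi$ holds at $x_0$ by Lemma~\ref{lem:pull}. The comb has
$O(n^2(\tau(n)+n))$ worlds.

\smallskip\noindent\emph{Step 2: The formula $\hat\psi$.} Given a model whose frame
satisfies $\hat\psi$, define $A$ and $B$ by~\eqref{eq:subst}, and let a new variable
$\rho$ mark the reflexive worlds. Then $\Diamond\psi$ is equivalent to
$\Diamond_A\psi\vee\Diamond_B\psi\vee(\rho\wedge\psi)$. This translates $\phi$ into a
formula with $O(n)$ distinct subformulas, to which we apply Step~1. In the resulting
closed comb, $\rho$ is true at the targets of $A$-edges and false at the targets of
$B$-edges, since $h$ is a homomorphism.

Conversely, take any model of the translation on a closed comb with this property. Let
$R$ consist of $A$, $B$, and loops at the worlds satisfying $\rho$. A closed comb has no
loops, so~\eqref{eq:subst} returns the relations $A$ and $B$. We thus get a model of
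$\phi$ whose frame satisfies $\hat\psi$.

\smallskip\noindent\emph{Step 3: Removing equality.} Let $\hat\chi$ be $\hat\theta$ or
$\hat\psi$, so that $\hat\xi=\hat\chi^\approx$. For each variable $x$, take new variables
$x^1,\dots,x^n$. Extend $\psi\mapsto\psi^i$ to all formulas by commuting with the Boolean
operators and setting $(\Diamond\psi)^i=\Diamond(\psi^1\vee\dots\vee\psi^n)$ for each
modality. Then $\phi^1$ has $O(n^2)$ distinct subformulas.

Let $\subf\phi=\{\psi_1,\dots,\psi_n\}$ with $\psi_1=\phi$, and let $\phi$ be satisfied
on a frame $F\models\hat\xi$. The quotient $F/{\approx}$ satisfies $\hat\chi$. In each
class of twins choose worlds $v^1,\dots,v^n$ such that $v^i$ satisfies $\psi_i$ if any
world of the class does. Let $x^i$ hold at the class if $x$ holds at $v^i$. By induction
on $\psi\in\subf\phi$, the class satisfies $\psi^i$ if and only if $v^i$ satisfies
$\psi$. So $\phi^1$ is $\K{\hat\chi}$-satisfiable.

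Conversely, take a $\K{\hat\chi}$-model of $\phi^1$. Replace each world $v$ by twins
$(v,1),\dots,(v,n)$, and let $x$ hold at $(v,i)$ if $x^i$ holds at $v$. Then $(v,i)$
satisfies $\psi$ if and only if $v$ satisfies $\psi^i$. The new frame satisfies
$\hat\chi$ when equality is read as having the same first component. By positivity, it
satisfies $\hat\xi$. Together with Steps~1 and~2, this proves the size bound.

\smallskip\noindent\emph{Step 4: Polynomial space.} We have reduced the problem to
satisfying a formula with polynomially many distinct subformulas at $x_0$ in a finite
closed comb, possibly with the condition on $\rho$. The shaft has polynomial length, and
there are polynomially many teeth. Guess the shaft, with truth values for all subformulas
at its worlds. Then guess the teeth and flags, with their truth values, one world at a
time. The shaft predecessors of $y_{j+1}$ are determined by those of $y_j$ and by the
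flag. To verify the truth values, it thus suffices to store the current and the next
world, their shaft predecessors, and the diamonds on the shaft that have been witnessed
so far. Savitch's theorem~\cite{sav70} completes the proof.\qed
\end{proof}

\subsection{Lower complexity bounds}

An \emph{iteration} consists of a vector $u_0\in\{0,1\}^m$ and propositional formulas
$\nu_1,\dots,\nu_m,\gamma$ over $p_1,\dots,p_m$. It defines the sequence
$u_{t+1}=(\nu_1(u_t),\dots,\nu_m(u_t))$, and it is \emph{safe} if every $u_t$ satisfies
$\gamma$. Deciding safety is \PSPACE-hard, since the vectors can encode the
configurations of a deterministic machine with a polynomial space bound. Every vector of
the sequence occurs at some time $t<2^m$.

\begin{lemma}\label{lem:low}
Given an iteration and a number $s\ge1$ in unary, we can compute in polynomial time a
modal formula $\phi$ with the following properties.
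\begin{enumerate}
\item If the iteration is safe, then $\phi$ is $\K{\hat\xi}$-satisfiable.
\item For each $t\le\tau(s)$, every $\K{\hat\xi}$-model of $\phi$ has a world at which
$p_1,\dots,p_m$ have the values $u_t$ and $\gamma$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=(s+2)\ell$. Let $g$ be a new variable, and let $\init$ be the conjunction of $g$
and the literals describing $u_0$. Put
\[\step=\gamma\wedge\Diamond(g\wedge\irr)\wedge
\bigwedge_{i\le m}\big((\nu_i\to\Box p_i)\wedge(\neg\nu_i\to\Box\neg p_i)\big).\]
For $\hat\theta^\approx$, read the modalities in $\step$ as $B$-modalities, let
$\irr=\top$, and define
\[\phi=\Diamond_A^N\top\wedge\Diamond_B(\Diamond_A\top\wedge\Diamond_B\,\init)
\wedge\Box_B(g\to\step).\]
For $\hat\psi^\approx$, use new variables $b,d_0,\dots,d_N$ and define
\begin{align*}
\irr&=(b\wedge\Box\neg b)\vee(\neg b\wedge\Box b),\\
\two&=\Diamond\Box\bot\wedge\Diamond(\irr\wedge\Diamond\top),\\
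D_i&=d_i\wedge\Box\neg d_{i-1}\wedge\two\wedge\Diamond D_{i+1}
   \qquad(1\le i\le N,\ D_{N+1}=\top),\\
\phi&=d_0\wedge\Diamond D_1\wedge
\Diamond\big(\irr\wedge\Diamond\Box\neg g\wedge\Diamond(\irr\wedge\init\wedge\Diamond g)\big)
\wedge\Box(g\to\step).
\end{align*}

For the first property, take a shaft of length $N$ with an infinite flagged tooth
$y_0,y_1,\dots$ at $x_0$. At each other shaft world attach two teeth without flags, one
with one world and one with two. Close the comb. Make $g$ true exactly at the worlds
$y_{t+1}$ of the infinite tooth, and give $y_{t+1}$ the values $u_t$. This is a model for
the bimodal formula. For the unimodal one, let $R$ consist of $A$, $B$, and loops at
$x_1,\dots,x_N$ and at the flag. As in Step~2 above, this frame satisfies $\hat\psi$.
Make $d_i$ true only at $x_i$, and make $b$ true exactly at the flag and at the
odd-numbered worlds of all teeth. Then $\phi$ holds at $x_0$.

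For the second property, let $\phi$ hold at $x_0$. We first find an $A$-path
$x_0,\dots,x_N$ and worlds $y_0,y_1,v$ with $x_0By_0$, $y_0By_1$, and $y_0Av$, such that
$\init$ holds at $y_1$. In the bimodal case, $\phi$ says that they exist. In the unimodal
case, $A$ and $B$ are given by~\eqref{eq:subst}, with $\approx$ in place of equality.
Note that $\irr$ holds only at irreflexive worlds.

Choose successive witnesses $x_i$ for the formulas $D_i$. By $\two$, the world $x_i$ has
two $B$-successors that are not twins. If it were irreflexive, then $x_{i-1}Bx_i$ would
contradict~\eqref{c:bfun}. So $x_i$ is reflexive. It does not see $x_{i-1}$, so these two
are not twins, and $x_{i-1}Ax_i$ holds. The third conjunct of $\phi$ provides irreflexive
worlds $y_0$ and $y_1$, and a successor $v$ of $y_0$ satisfying $\Box\neg g$. Since $y_1$
satisfies $\Diamond g$, it is not a twin of $v$. By~\eqref{c:bfun}, $v$ is reflexive.
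Hence it is not a twin of $y_0$, and $y_0Av$ holds.

In both cases, we now find for each $t\le\tau(s)$ a world $y_{t+1}$ that satisfies $g$,
has the values $u_t$, and is a $B$-successor of $x_{i\ell}$ and $x_{i\ell+w_t(i)}$ for
all $i\le e_t$. For $t=0$ this follows from~\eqref{c:start}. Given $y_{t+1}$, we have
$x_0By_{t+1}$, so $\step$ holds at $y_{t+1}$. This gives $\gamma$, and a $B$-successor
$y_{t+2}$ that satisfies $g$ and has the values $u_{t+1}$. If $t<\tau(s)$, then $e_t<s$,
so the $A$-path is long enough to apply~\eqref{c:rule} at every position of $w_t$. This
yields the required edges into $y_{t+2}$.\qed
\end{proof}

\subsection{Logics of intermediate complexity}

It remains to choose the machine.

\begin{theorem}\label{thm:limit}
Each of the following statements holds for some universal formula $\hat\xi$ over one
relation, and also for some Horn formula $\hat\xi$ over two relations with one modality
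for each. The formulas contain neither equality nor auxiliary relations.
\begin{enumerate}
\item Every $\K{\hat\xi}$-satisfiable formula of length $n$ has a model of size
$n^{O(\log n)}$, but the polynomial-size model property fails.
\item If $\NP\neq\PSPACE$, then $\sat{\K{\hat\xi}}$ is in \PSPACE, is not in \NP, and is
not \PSPACE-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Our machines work in rounds $i=1,2,\dots$, and in round $i$ they visit exactly the first
$i$ cells. With a large enough alphabet, this leaves room for any fixed computation in
space $O(i)$. The value $\tau(s)$ is at most the total duration of the first $s$ rounds,
and $\tau(i+2)$ is at least the duration of round $i$.

For the first statement, let the machine count to $2^{\lceil\log i\rceil^2}$ in round
$i$. Then $\tau(s)=s^{\Theta(\log s)}$, and Lemma~\ref{lem:up} gives the upper bound.
Apply Lemma~\ref{lem:low} to a binary counter with $s$ bits and $\gamma=\top$. We get a
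satisfiable formula of length $s^{O(1)}$ whose models have at least $\min(2^s,\tau(s))$
worlds.

For the second statement, we define a machine $\TM_e$ for each program $e$. In round $i$,
it computes the least $j<i$ such that $e$ does not halt on input $j$ within $i$ steps,
taking $j=i$ if there is none. This needs time $i^{O(1)}$ and space $O(i)$. If $j$ is
odd, it then counts to $2^i$. Let $S_e$ be the problem $\sat{\K{\hat\xi}}$ for $\TM_e$.
The formula $\hat\xi$ and the function $\tau$ can be computed from $e$. By the size bound
of Lemma~\ref{lem:up}, the problems $S_e$ are therefore decidable uniformly in $e$.

Fix effective enumerations of the polynomial-time functions and of the \NP\ machines,
both with clocks. Let $\mathsf{QBF}$ be the set of true quantified Boolean formulas, and
consider these requirements:
\begin{description}
\item[Requirement $2k$:] The $k$-th function does not reduce $\mathsf{QBF}$ to $S_e$.
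\item[Requirement $2k+1$:] The language of the $k$-th \NP\ machine is not $S_e$.
\end{description}
A requirement holds if and only if some input is a counterexample, and we can search for
one, uniformly in $e$. By Kleene's recursion theorem, there is a program $e$ that halts
on input $j$ if and only if requirement $j$ holds for $S_e$.

Suppose that some requirement fails for this $e$, and let $j$ be the least one. Then
$\TM_e$ computes $j$ in all sufficiently late rounds. If $j$ is even, then $\tau$ is
bounded by a polynomial. Lemma~\ref{lem:up} gives polynomial-size models, so
$S_e\in\NP$. But $\mathsf{QBF}$ reduces to $S_e$, since the requirement fails. If $j$ is
odd, then $\tau(i+2)\ge2^i$ for all large $i$. Lemma~\ref{lem:low} with $s=m+O(1)$ then
reduces safety to $S_e$, so $S_e$ is \PSPACE-hard. But $S_e\in\NP$, since the requirement
fails. Both cases imply $\NP=\PSPACE$.

Hence all requirements hold, and $S_e$ is neither in \NP\ nor \PSPACE-hard. It is in
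\PSPACE\ by Lemma~\ref{lem:up}.\qed
\end{proof}

The assumption in the second statement is necessary. If $\NP=\PSPACE$, then every
nonempty class of frames has a \PSPACE-hard satisfiability problem.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $\NP=\PSPACE$.
\item For every universal formula $\hat\varphi$, the problem $\sat{\K{\hat\varphi}}$ is
in \NP\ or \PSPACE-hard.
\item For every Horn formula $\hat\varphi$ with two modalities, the problem
$\sat{\K{\hat\varphi}}$ is in \NP\ or \PSPACE-hard.
\end{enumerate}
\end{corollary}

\section{Conclusion and Future Research}\label{sect:concl}

For one modality, the gap between polynomial-size models and \PSPACE-hardness follows
from closure under subframes and squares, and the clauses \lay c decide on which side a
class lies. For Horn classes, the hard side is \PSPACE-complete regardless of the size
and the signature of the theory. Unless $\NP=\PSPACE$, the gap closes if we give up
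closure under squares, even for a single universal formula, or if we add a second
modality.

Three questions remain. Does the dichotomy hold for Horn sentences with existential
quantifiers? By Theorem~\ref{thm:hard}, only the layered ones are left to classify. Does
it hold for Horn formulas when every modality comes with its converse? Our counterexample
depends on the fact that no edge leads from a tooth back to the shaft. Finally, does it
hold for universal formulas that imply transitivity, whose logics are decidable
by~\cite{mo13}?

\end{document}
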